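\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\bt}{\bar\theta}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}
\title[Sharp eigenvalue estimates for parallel torsion]{Sharp eigenvalue estimates for Dirac operators with parallel torsion in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a compact spin manifold with a metric connection whose torsion $T\neq0$ is skew-symmetric and parallel. We prove a lower bound for the spectrum of the square of $D^{1/3}=D^g+T/4$ that holds in every dimension and for every algebraic type of $T$. It is attained on all compact $3$-Sasakian manifolds. As a consequence, $D^{1/3}$ has no kernel if $\Scal^g\geq\frac56\|T\|^2$, and $\frac56$ is the optimal constant. The quadratic estimate known for $5$-dimensional Sasakian manifolds extends to every geometry whose structure group has no adjoint summand in the tangent space. We also obtain an estimate of Friedrich type for arbitrary reducible holonomy.
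\end{abstract}
\maketitle

\section{Introduction}

On a compact spin manifold, positive scalar curvature excludes harmonic spinors \cite{Li}, and Friedrich's inequality \cite{Fr} turns this fact into an optimal bound for the Riemannian Dirac operator $D^g$. Many non-integrable geometries come with a metric connection $\nabla$ with skew-symmetric torsion $T$. Their natural Dirac operator is $D^{1/3}=D^g+\frac14T$, which specializes to Kostant's cubic operator \cite{Ko99} and to the Dolbeault operator \cite{Bi}. We assume $\nabla T=0$. This holds for naturally reductive spaces and for Sasakian, $3$-$(\alpha,\delta)$-Sasakian, Vaisman, nearly K\"ahler and nearly parallel $G_2$-manifolds. What replaces the theorems of Lichnerowicz and Friedrich for this class?

Throughout, $\lambda$ is the smallest eigenvalue of $(D^{1/3})^2$, and
\[
s:=\Scal^g_{\min},\qquad t:=\|T\|,\qquad \mu:=\text{the operator norm of $T$ on spinors}.
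\]
One has $t\leq\mu$, and $\mu/t$ can be arbitrarily large. The Schr\"odinger-Lichnerowicz formula gives the \emph{universal} bound $\lambda\geq s/4+t^2/8-\mu^2/4$ (see \cite{AF04a}, \cite{AF04b}). Agricola, Friedrich and Kassuba \cite{AFK} improved it by deforming the spinorial connection. Their method has to be worked out for each geometry; they treated dimension $4$ and Sasakian $5$-manifolds, and further cases appear in \cite{Ka}. Agricola, Becker-Bender and Kim \cite{ABK} then proved a general \emph{twistorial} estimate, which extends Friedrich's inequality. It is designed for large scalar curvature. In the range $2s+t^2<4\mu^2$, where the deformation method gave its main improvements, it does not exceed the universal bound. The known criterion for the kernel, $s>\frac{n-1}{4n}\mu^2$ \cite[Prop.~3.5]{AF04b}, involves $\mu$ rather than $t$.

This paper treats small scalar curvature for all geometries with parallel torsion at once. Our main result (Theorem \ref{main}) is that, for $T\neq0$ and every $\theta\in[0,1]$,
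\begin{equation}\label{intro}
\lambda\ \geq\ \theta\Big[\frac s4+\frac{t^2}8\Big]-\frac{\theta^2}4\,\mu^2-\frac{\theta(1-\theta)^2}4\cdot
\begin{cases}
\dfrac{4\mu^2t^2}{3\mu^2+(3-4\theta)t^2}&\text{for }\theta\leq3/4,\\[3mm]
\dfrac{2t^2}{3-2\theta}&\text{for }\theta\geq3/4.
\end{cases}
\end{equation}
For $\theta=1$ this is the universal bound. Letting $\theta\to0$ gives a Lichnerowicz theorem with torsion (Corollary \ref{vanish}):
\[
\Scal^g\ \geq\ \tfrac56\,\|T\|^2\quad\Longrightarrow\quad\ker D^{1/3}=0 .
\]
The last term of \eqref{intro} is caused only by those summands of the tangent space that are adjoint representations of simple factors of the structure group. If there are none, we obtain (Corollary \ref{quadratic})
\[
\lambda\ \geq\ \frac{(2s+t^2)^2}{64\,\mu^2}\qquad\text{for }\ 0\leq 2s+t^2\leq4\mu^2 .
\]
So the quadratic dependence on the scalar curvature, discovered in \cite{AFK} for Sasakian $5$-manifolds, is a general phenomenon.

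These results are sharp (Theorem \ref{sharp}). Equality holds in \eqref{intro} on every compact $3$-Sasakian manifold. The constant $5/6$ cannot be lowered. For all prescribed values of $s,t,\mu$ with $s\geq\frac32\mu^2-\frac56t^2$, the maximum over $\theta$ of the right hand side of \eqref{intro} is exactly the infimum of $\lambda$ over all manifolds with these data.

In Section \ref{sec2} we show that every parallel splitting of $TM$ writes $(D^{1/3})^2$ as a sum of squares, and we deform the connection separately in each summand. A first application concerns large scalar curvature: if all summands have rank at most $d$, then Friedrich's coefficient $\frac n{4(n-1)}$ can be replaced by $\frac d{4(d-1)}$. This was known for $T=0$ \cite{Al}, for local products \cite{ABK} and for torsion of split type \cite{AK}. Section \ref{sec3} constructs a splitting with only four types of summands. Section \ref{sec4} estimates each type and proves \eqref{intro}. Section \ref{sec5} contains the extremal examples.

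Several ideas come from earlier work. The deformation of the connection is that of \cite{Fr} and \cite{AFK}, and partial Dirac operators with torsion were used in \cite{ABK} and \cite{AK}. On homogeneous spaces, our sum of squares corresponds to the decomposition of Kostant's operator in stages \cite{HPR}. Section \ref{sec3} starts from the structure theory of Cleyton, Moroianu, Semmelmann and Swann (\cite{CS}, \cite{CMS}, see also \cite{MS}) and continues with arguments modelled on those of Kostant \cite{Ko56} and Gordon \cite{Go} for naturally reductive spaces.

\section{Schr\"odinger-Lichnerowicz formulas for a splitting of the tangent bundle}\label{sec2}

Let $(M^n,g)$ be a compact connected spin manifold, $T$ a $3$-form and $\nabla_XY=\nabla^g_XY+\frac12T(X,Y)$. Forms act on spinors by Clifford multiplication, with $X\cdot X=-\|X\|^2$. A $2$-form $\omega$ is identified with the endomorphism $X\mapsto X\hook\omega$, whose spin lift is $\frac12\omega$. For a $3$-form $w$ and an orthonormal basis $e_i$, put $w_X:=X\hook w$, $w_i:=e_i\hook w$ and $\sigma_w:=\frac12\sum w_i\wedge w_i$. Then $w$ is symmetric on spinors, $w_i$ is skew-symmetric, and (see \cite{AF04a}, \cite{AF04b})
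\begin{equation}\label{cliff}
Xw+wX=-2w_X,\qquad w^2=\|w\|^2-2\sigma_w,\qquad -\sum_{i=1}^nw_i^2=w^2+2\|w\|^2 .
\end{equation}
We have $D^{1/3}=\sum e_i\nabla_{e_i}-\frac12T$. Norms and scalar products of spinor fields are taken in $L^2$. From now on $\nabla T=0$.

\begin{thm}[\cite{FI}, \cite{AF04a}, \cite{AF04b}]\label{known}
The curvature $R$ of $\nabla$ is pair symmetric, its cyclic sum in the first three arguments is $\sigma_T$, and
\begin{equation}\label{SL}
(D^{1/3})^2\ =\ \nabla^*\nabla+\frac14\Scal^g+\frac18\,t^2-\frac14\,T^2 .
\end{equation}
\end{thm}

We fix an $H$-structure preserved by $\nabla$, where $H\subset\mathrm{SO}(n)$ is a compact connected group fixing $T$, with Lie algebra $\fr h$. This is no restriction. On a finite covering one can take the identity component of the closure of the holonomy group, and a lower bound on the covering is also one on $M$. We identify $H$-invariant objects on $\R^n$ with the parallel objects they define.

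Let $\R^n=E_1\oplus\dots\oplus E_r$ be an invariant orthogonal splitting. Then
\[
T=\sum_iT_{E_i}+\sum_{i<j<k}T_{ijk},\qquad T_{E_i}\in\Lambda^3E_i\oplus\bigoplus_{j\neq i}E_i\wedge\Lambda^2E_j,\qquad T_{ijk}\in E_i\wedge E_j\wedge E_k .
\]
When a summand $E$ is fixed, the indices $a,b,c$ refer to an orthonormal basis of $E$, and we write
\[
T_E=T'+T'',\qquad T'=\sum_ae_a\wedge\omega_a,\quad\omega_a\in\Lambda^2E^\perp,\qquad T''\in\Lambda^3E .
\]
The partial Dirac operators $D_E:=\sum_ae_a\nabla_a$ and $\D_E:=D_E-\frac12T_E$ are formally self-adjoint.

\begin{prop}\label{squares}
$(D^{1/3})^2$ commutes with every $H$-invariant element of the Clifford algebra. Moreover,
\[
(D^{1/3})^2=\sum_i\D_{E_i}^2+\frac14\sum_{i<j<k}T_{ijk}^2,\qquad T^2=\sum_iT_{E_i}^2+\sum_{i<j<k}T_{ijk}^2 .
\]
\end{prop}

\begin{proof}
At any point $R$ lies in $S^2\fr h$. By Theorem \ref{known}, $\sigma_T$ is therefore a linear combination of forms $A\wedge A$ with $A\in\fr h$. Since $A\cdot A=A\wedge A-\|A\|^2$, the element $T^2$ lies in the algebra generated by $1$ and $\fr h$. So an invariant element commutes with $T^2$. It also commutes with $\nabla^*\nabla$, and \eqref{SL} gives the first claim (compare the standard Laplace operator of \cite{SW}).

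We apply this to the volume element of $E_i$. On odd elements of the Clifford algebra, conjugation by it is, up to a global sign, the automorphism which is $-1$ on $E_i$ and $+1$ on $E_i^\perp$. Hence
\[
(D^{1/3})^2=\Big(\sum_i\varepsilon_i\D_{E_i}-\frac12\sum_{i<j<k}\varepsilon_i\varepsilon_j\varepsilon_kT_{ijk}\Big)^2
\]
for all signs $\varepsilon_i=\pm1$. Averaging over the signs removes the mixed terms. The argument for $T^2$ is the same.
\end{proof}

For $\theta\geq0$ we put $\bt:=1-\theta$, and for a summand $E$ we define
\begin{align*}
Q_E(\psi)&:=\bt\,\|\D_E\psi\|^2+\theta\sum_a\|\nabla_a\psi\|^2-\frac{\theta\bt}4\|T_E\psi\|^2,\\
C&:=-\sum_a\omega_a^2-(T')^2=-\sum_{a<b}e_ae_b(\omega_a\omega_b-\omega_b\omega_a).
\end{align*}
Let $w=xT'+yT''$ with $x,y\in\R$. Then
\begin{equation}\label{wC}
-\sum_aw_a^2-w^2\ =\ x^2C+2y^2\|T''\|^2\ \leq\ 2\|w\|^2 .
\end{equation}
Indeed, by \eqref{cliff} the left hand side is $2\|w\|^2+x^2\sum_{e_j\perp E}(T'_j)^2$, and for $(x,y)=(1,0)$ it equals $C$.

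\begin{prop}\label{formulas}
Let $(D^{1/3})^2\psi=\lambda\psi$ and $\|\psi\|=1$.
\begin{enumerate}
\item[a)] $\displaystyle\lambda\ \geq\ \theta\Big[\frac s4+\frac{t^2}8\Big]-\frac{\theta^2}4\mu^2+\sum_iQ_{E_i}(\psi)$.
\item[b)] For every summand $E$ and $w=xT'+yT''$,
\[
Q_E(\psi)=\bt\,\Big\|\D_E\psi+\frac\theta2w\psi\Big\|^2+\theta\sum_a\Big\|\nabla_a\psi-\frac\bt2w_a\psi\Big\|^2-\frac{\theta\bt}4\,\ell_E,
\]
where $\ell_E:=\|(T_E-w)\psi\|^2+\bt x^2\langle C\psi,\psi\rangle+2\bt y^2\|T''\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{squares},
\[
\sum_iQ_{E_i}(\psi)+\frac{\bt^2}4\sum\|T_{ijk}\psi\|^2=\bt\lambda+\theta\|\nabla\psi\|^2-\frac{\theta\bt}4\|T\psi\|^2 .
\]
By \eqref{SL}, $\|\nabla\psi\|^2\leq\lambda-s/4-t^2/8+\|T\psi\|^2/4$. This proves a).

For b), the relation $D_Ew+wD_E=-2\sum_aw_a\nabla_a$ gives $\mathrm{Re}\langle D_E\psi,w\psi\rangle=\sum_a\langle\nabla_a\psi,w_a\psi\rangle$. Hence the mixed terms containing derivatives cancel when the two squares are expanded. Their sum is
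\[
Q_E(\psi)+\frac{\theta\bt}4\Big[\|(T_E-w)\psi\|^2+\bt\Big(\sum_a\|w_a\psi\|^2-\|w\psi\|^2\Big)\Big],
\]
and \eqref{wC} finishes the proof.
\end{proof}

\begin{thm}\label{reducible}
If $TM$ is an orthogonal sum of $\nabla$-parallel subbundles of rank at most $d$, where $d\geq4$, then
\[
\lambda\ \geq\ \frac d{4(d-1)}\,s+\frac{d(d-5)}{8(d-3)^2}\,t^2-\frac{d^2}{4(d-1)^2}\,\mu^2 .
\]
\end{thm}

\begin{proof}
Take $\theta=\frac d{d-1}$, $x=1$ and $y=\frac{d-1}{d-3}$. Since $\sum_ae_aw_a=T'+3yT''$, we have
\[
\sum_ae_a\Big(\nabla_a-\frac\bt2w_a\Big)=\D_E+\frac\theta2w .
\]
As $\theta=-d\,\bt$, the Cauchy-Schwarz inequality shows that the first two terms in b) have non-negative sum. Since $\bt<0$, \eqref{wC} yields
$Q_E\geq-\frac12\theta\bt^2\|w\|^2\geq-\frac\theta{2(d-3)^2}\|T_E\|^2$. Now apply a).
\end{proof}

\begin{NB}
The coefficient of $s$ is optimal. To see this, take the product of a shrinking round sphere $S^d$ with a flat $3$-torus whose volume form is the torsion.
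\end{NB}

For the rest of the paper $0\leq\theta\leq1$. We shall choose a splitting in which $Q_E\geq0$ for all summands except those of one type, and then estimate $\ell_E$ for these.

\section{An adapted splitting of the tangent bundle}\label{sec3}

Let $P$ be the preimage of the $H$-structure in the spin structure. It is compact, and spinor fields are equivariant functions from $P$ to the spin module $\Sigma$. We identify $A\in\fr h$ and $x\in\R^n$ with the corresponding fundamental and standard horizontal vector fields on $P$. These preserve the natural volume form, $\nabla_x$ is differentiation along $x$, and
\begin{equation}\label{bracket}
[A,x]=Ax,\qquad[x,y]=-R(x,y)-T(x,y).
\end{equation}

We begin with a variant of the decomposition in \cite{CMS}. Let $\mathcal K\subset S^2\fr h$ be the space of tensors that satisfy the torsion-free first Bianchi identity. Let $\fr b\subset\fr h$ be the ideal spanned by their values. Write
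\[
\R^n=\V\oplus\Hh,\qquad\Hh=\bigoplus_\kappa\Hh_\kappa,
\]
where $\V$ is the space of $\fr b$-fixed vectors and the $\Hh_\kappa$ are mutually orthogonal and $\fr b$-irreducible. As in de Rham's theorem, the Bianchi identity implies $\fr b=\bigoplus\fr b_\kappa$, where $\fr b_\kappa\subset\fr{so}(\Hh_\kappa)$ is an irreducible Berger algebra. In particular all these subspaces are $H$-invariant. Since $T$ is $\fr b_\kappa$-invariant, it has no component with exactly one argument in $\Hh_\kappa$:
\begin{equation}\label{types}
T\in\Lambda^3\V\oplus\bigoplus_\kappa\big(\V\wedge\Lambda^2\Hh_\kappa\oplus\Lambda^3\Hh_\kappa\big).
\end{equation}

The values of $R$ at two points of $P$ differ by an element of $\mathcal K$, so $R(x,y)$ is constant for $x,y\in\V$. Thus
\[
\fr g:=\fr h\oplus\V
\]
is a Lie algebra of vector fields on $P$. Every subalgebra containing $\fr h$ has the form $\fr h\oplus V$, with $V$ invariant and $T(V,V)\subset V$. By pair symmetry $R(V,V^\perp)=0$. Hence \eqref{bracket} defines a representation
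\[
\varrho_V:\fr h\oplus V\longrightarrow\fr{so}(V^\perp),\qquad\varrho_V(A+x)=(A-T_x)|_{V^\perp},
\]
where the complement is taken in $\R^n$.

We call an invariant subspace of $\R^n$ an \emph{adjoint summand} if it is isomorphic, as an $H$-module, to a simple non-abelian ideal of $\fr h$.

\begin{prop}\label{splitting}
There is an invariant orthogonal splitting of $\R^n$ in which every summand $E$ is of one of the following types.
\begin{enumerate}
\item[(A)] $E$ is an adjoint summand. The $\omega_a$ lie in an $H$-invariant subalgebra of $\fr{so}(E^\perp)$ whose simple ideals are irreducible $H$-modules.
\item[(B)] $T''=0$, and the $\omega_a$ commute.
\item[(C)] $(M,g,T)$ is locally a product, and $E$ is tangent to a factor which is a nearly K\"ahler $6$-manifold or a nearly parallel $G_2$-manifold with its characteristic torsion.
\item[(D)] There is a compact simple ideal $\fr s$ of $\fr g$ with $\fr s=\fr k\oplus E$, where $\fr k$ is the projection of $\fr h$ to $\fr s$. This sum is orthogonal for an invariant scalar product extending the metric of $E$, and $[x,y]_E=-T''(x,y)$ for $x,y\in E$. If $\dim\fr s>3$, then $T'=0$.
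\end{enumerate}
\end{prop}

\begin{proof}
We construct a flag $0=V_0\subset V_1\subset\dots\subset\R^n$ of invariant subspaces with $T(V_j,V_j)\subset V_j$, and take the summands $E=V_j\cap V_{j-1}^\perp$. For such a flag, $\omega_a$ is the restriction of $T_{e_a}$ to $V_j^\perp$. We build the flag from the top.

\smallskip\noindent
\textbf{Step 1: the summands $\Hh_\kappa$.} By \eqref{types}, we may end the flag by adding the $\Hh_\kappa$ to $\V$ one at a time. For them $T'=0$, so they are of type (B) unless $\fr b_\kappa$ fixes a $3$-form $T''\neq0$. By the classification of Berger algebras (\cite{Be}, \cite{Si}), $\fr b_\kappa$ is one of $\fr{so}$, $\fr u$, $\fr{su}$, $\fr{sp}$, $\fr{sp}\oplus\fr{sp}(1)$, $\fr g_2$, $\fr{spin}(7)$, or the isotropy algebra of an irreducible symmetric space. The invariant forms of a symmetric space give the cohomology of its compact form, and $b_3\neq0$ only for Lie groups. So the only possibilities are an adjoint representation (including $\fr{so}(3)$ on $\R^3$), $\fr{su}(3)$ on $\R^6$, and $\fr g_2$ on $\R^7$. The first one is of type (A).

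In the other two cases, let $x\in\V$. The endomorphism $T_x|_{\Hh_\kappa}$ commutes with $\fr b_\kappa$. It also annihilates $T''$, because $\sigma_T(X,Y,Z,x)=0$ for $X,Y,Z\in\Hh_\kappa$ by Theorem \ref{known}. For $\fr{su}(3)$ and $\fr g_2$ this forces $T_x|_{\Hh_\kappa}=0$. Hence $T\in\Lambda^3\Hh_\kappa\oplus\Lambda^3\Hh_\kappa^\perp$, so $\Hh_\kappa$ is parallel for $\nabla^g$ and defines a local factor. Its torsion is parallel with stabilizer $\fr{su}(3)$ or $\fr g_2$, which characterizes the two geometries in (C) (see \cite{CS}, \cite[\S2]{MS}).

\smallskip\noindent
\textbf{Step 2: simple quotients of $\fr g$.} Write the average of $R$ over a fibre of $P$ as $-\sum_kr_k\langle A_kx,y\rangle A_k$ with $A_k\in\fr h$. With an orthonormal basis $v_i$ of $\V$, put
\[
\Omega:=\sum_iv_i\otimes v_i+\sum_kr_kA_k\otimes A_k\ \in\ S^2\fr g .
\]
This tensor is $\fr h$-invariant. For $x\in\V$ we have
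\[
\sum_i[x,v_i]\otimes v_i+\sum_kr_kA_k\otimes[x,A_k]=-\sum_iT_xv_i\otimes v_i,
\]
which is skew-symmetric. So $\Omega$ is $\fr g$-invariant, and we view it as an equivariant map $\fr g^*\to\fr g$.

Let $\fr i$ be an ideal such that $\fr g/\fr i$ is simple and $\fr h+\fr i\neq\fr g$. Let $F\neq0$ be the orthogonal complement of $\V\cap(\fr h+\fr i)$ in $\V$. For $x\in F$, the functional $\langle x,\cdot\rangle$, extended by zero on $\fr h$, annihilates $\fr h+\fr i$, and $\Omega$ maps it to $x$. Hence $F$ lies in $\fr s:=\Omega((\fr g/\fr i)^*)$. This is a minimal ideal not contained in $\fr i$, so $\fr g=\fr i\oplus\fr s$. The formula $B(\Omega f,z):=f(z)$ defines a non-degenerate invariant symmetric form on $\fr s$. It extends the metric of $F$, and $\fr s=\fr k\oplus F$ is $B$-orthogonal, where $\fr k$ is the projection of $\fr h$.

Let $\fr s_1,\dots,\fr s_p$ be all the ideals obtained in this way, and write $\fr g=\fr g'\oplus\fr s_1\oplus\dots\oplus\fr s_p$. The spaces $F_i$ are the successive summands in the chain of subalgebras
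\[
\fr a:=\fr g'\oplus\fr k_1\oplus\dots\oplus\fr k_p\ \subset\ \fr a+\fr s_1\ \subset\ \fr a+\fr s_1+\fr s_2\ \subset\ \dots\ \subset\ \fr g .
\]
Different $\fr s_i$ commute, so for $E=F$ we have $\omega_a=-\varrho_\V(e_a)$. These endomorphisms commute with $\fr b$, and $F$ generates $\fr s$. By Schur's lemma, the centralizer of $\fr b$ in $\fr{so}(\Hh)$ is a sum of copies of $\fr u(1)$ and $\fr{sp}(1)$. Thus $T'=0$ unless $\fr s\cong\fr{su}(2)$. If $\fr s$ is compact, $F$ is of type (D).

If $\fr s$ is not compact, choose a Cartan decomposition $\fr s=\fr u\oplus\fr p$ with $\fr k\subset\fr u$. If $\fr s$ is absolutely simple, $B$ is a multiple of the Killing form. Its positivity on $F\supset\fr p$ forces $F=\fr p$, so $T''=0$ and the type is (B). If $\fr s$ is complex, $B$ has split signature. Then $\dim F\leq\dim\fr u$, so $\fr k=\fr u$ and $F\cong\fr u$ is of type (A).

\smallskip\noindent
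\textbf{Step 3: the subalgebra $\fr a$.} By construction, $\fr h$ maps onto every simple quotient of $\fr a$. So if $\fr r$ is the radical of $\fr a$, each simple ideal $\fr q_i$ of $\fr a/\fr r$ is isomorphic as an $H$-module to a simple ideal of $\fr h$. Refine the derived series of $\fr r$ and then add the $\fr q_i$ one at a time. This gives $H$-invariant subalgebras
\[
0=\fr n_0\subset\dots\subset\fr n_N=\fr r\subset\dots\subset\fr a,
\]
each an ideal in the next. The quotients $\fr n_j/\fr n_{j-1}$ are $H$-irreducible; they are abelian for $j\leq N$ and equal to some $\fr q_i$ for $j>N$. Define $V_j$ by $\fr h+\fr n_j=\fr h\oplus V_j$. A non-zero summand $E=V_j\cap V_{j-1}^\perp$ is isomorphic to $\fr n_j/\fr n_{j-1}$. If $\dim E=1$, it is of type (B).

Suppose that $E$ is an adjoint summand, and let $\fr l$ be a simple ideal of the reductive algebra $\varrho_{V_j}(\fr h+\fr n_j)$. The ideal $\fr n_j$ projects either to zero in $\fr l$ or onto $\fr l$. Accordingly $\fr l$ is a quotient of $\fr h$ or one of the $\fr q_i$. In both cases it is $H$-irreducible, so $E$ is of type (A).

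In the remaining case $j\leq N$. The equivariant map $E\to(\fr h+\fr n_j)/\fr n_j$ vanishes, because its target is a quotient of $\fr h$. Thus $E\subset\fr n_j$ and $[E,E]\subset\fr n_{j-1}$, which gives $T''=0$. The $\omega_a$ lie in $\varrho_{V_j}(\fr n_j)$. This is a solvable subalgebra of an orthogonal Lie algebra, hence abelian. So $E$ is of type (B).
\end{proof}

\section{Manifolds of arbitrary dimension with parallel torsion}\label{sec4}

Let $\mathcal A\subset\R^n$ be the sum of all adjoint summands. Let $t_{\mathcal A}\leq t$ be the length of the component of $T$ orthogonal to $\Lambda^3\mathcal A^\perp$.

\begin{thm}\label{main}
Let $(M^n,g)$ be a compact spin manifold with a metric connection whose torsion $T\neq0$ is skew-symmetric and parallel. For every $\theta\in[0,1]$, the first eigenvalue of $(D^{1/3})^2$ satisfies
\[
\lambda\ \geq\ \theta\Big[\frac s4+\frac{t^2}8\Big]-\frac{\theta^2}4\mu^2-\frac{\theta(1-\theta)^2}4\,L_\theta(t_{\mathcal A}),
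\]
where
\[
L_\theta(\tau):=\frac{4\mu^2\tau^2}{3\mu^2+(3-4\theta)\tau^2}\ \text{ for }\theta\leq\frac34,\qquad
L_\theta(\tau):=\frac{2\tau^2}{3-2\theta}\ \text{ for }\theta\geq\frac34 .
\]
Since $L_\theta$ is increasing, inequality \eqref{intro} follows.
\end{thm}

\begin{NB}
At $\theta=1$ the right hand side is the universal bound, and its derivative is $(2s+t^2-4\mu^2)/8$. So Theorem \ref{main} is strictly better than the universal bound whenever $2s+t^2<4\mu^2$. There it also exceeds the twistorial bound of \cite{ABK}, where $n\geq4$. Indeed, that bound has larger slope in $s$ than the universal one, and at $2s+t^2=4\mu^2$ it lies below it by
\[
\frac{(n-9)\mu^2+2nt^2}{4(n-1)(n-3)^2}.
\]
This number is non-negative by \eqref{cliff} and the Cauchy-Schwarz inequality for $3T=\sum e_iT_{e_i}$.
\end{NB}

For the proof we use the splitting of Proposition \ref{splitting} and a unit eigenspinor $\psi$ for $\lambda$. By Proposition \ref{squares} we may assume that $\psi$ is also a joint eigenvector of the centre of $\fr h$.

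We need a standard consequence of the formula for Casimir eigenvalues, familiar from \cite{Pa}. Let $Z_k$ be an orthonormal basis of a compact Lie algebra with an invariant scalar product. On the tensor product of two irreducible unitary modules with highest weights $\nu_1,\nu_2$,
\begin{equation}\label{cartan}
-\sum_kZ_k\otimes Z_k\ \leq\ \langle\nu_1,\nu_2\rangle,
\end{equation}
with equality on the product of the highest weight vectors.

\subsection{The estimate in the summands of types (B), (C) and (D)}

\begin{prop}\label{noloss}
If $E$ is of type {\rm(B)}, {\rm(C)} or {\rm(D)}, then $Q_E(\psi)\geq0$.
\end{prop}

\begin{proof}
For type (B) we have $C=0$, and we take $w=T_E$ in Proposition \ref{formulas}~b).

For type (C), we apply \eqref{SL} to the local factor. Its scalar curvature is $\frac{15}2\|T_E\|^2$ in dimension $6$ and $\frac{27}2\|T_E\|^2$ in dimension $7$. The largest eigenvalue of $T_E^2$ is $4\|T_E\|^2$ and $7\|T_E\|^2$, respectively (see \cite{FI}). In both cases we obtain $\|\D_E\psi\|^2\geq\frac14\|T_E\psi\|^2$, and this implies $Q_E(\psi)\geq0$.

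Now let $E$ be of type (D). Write $X_a$ for $e_a$ regarded as a vector field on $P$. Let $Z_k$ be an orthonormal basis of $\fr k$, and let $\gamma$ be the spin lift of the action of $\fr k$ on $E$. Then
\[
\sum_{a<b}e_ae_b[X_a,X_b]=-\sum_cT''_cX_c+2\sum_k\gamma(Z_k)Z_k .
\]
Squaring $\D_E=\sum e_aX_a-\frac12T_E$, we find that $Q_E$ is the quadratic form of the operator
\begin{equation}\label{Qop}
\mathcal Q=-\sum_aX_a^2+\bt\sum_a\omega_aX_a+2\bt\sum_k\gamma(Z_k)Z_k+\frac{\bt^2}4T_E^2 .
\end{equation}
Both make sense, and agree, on all of $C^\infty(P)\otimes\Sigma$.

\smallskip\noindent
\textbf{Case 1:} $T'=0$. The compact simply connected group with Lie algebra $\fr s$ acts unitarily on $L^2(P)$. By the Peter-Weyl theorem it suffices to prove $\mathcal Q\geq0$ on $U\otimes\Sigma$ for every finite-dimensional unitary $\fr s$-module $U$. Decompose $U$ and $\Sigma$ into irreducible $\fr k$-modules on which $\sum X_a^2$ and $T_E$, respectively, are scalars. On the product of two such modules, only the third term of \eqref{Qop} is not a scalar. By \eqref{cartan}, the minimum of $\mathcal Q$ is therefore attained at a product $\phi=u\otimes\sigma$ of unit vectors with $T_E\sigma=\nu\sigma$ for some $\nu\in\R$. For this vector
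\[
\langle\D_E\phi,\phi\rangle=\sum_a\langle X_au,u\rangle\langle e_a\sigma,\sigma\rangle-\frac\nu2,\qquad\sum_a|\langle e_a\sigma,\sigma\rangle|^2\leq1 .
\]
The last inequality holds because unit vectors act on $\Sigma$ by skew-symmetric isometries. With $p_1:=\|\D_E\phi\|$ and $p_2:=(\sum\|X_a\phi\|^2)^{1/2}$, we get $|\nu|/2\leq p_1+p_2$. Hence
\[
Q_E(\phi)\ \geq\ \bt p_1^2+\theta p_2^2-\theta\bt(p_1+p_2)^2=(\bt p_1-\theta p_2)^2\ \geq\ 0 .
\]

\noindent
\textbf{Case 2:} $\dim\fr s=\dim E=3$. Here $\fr k=0$, and $e_a\mapsto-\omega_a$ is a representation. Thus $C=-2\sum_cT''_c\omega_c=T'T''+T''T'$, that is, $T_E^2=\|T''\|^2-\sum\omega_a^2$. Now \eqref{Qop} reads
\[
\mathcal Q=-\sum_a\Big(X_a-\frac\bt2\omega_a\Big)^2+\frac{\bt^2}4\|T''\|^2\ \geq\ 0 .
\]

\noindent
\textbf{Case 3:} $\dim\fr s=3$, $\dim E=2$. Then $\fr h$ rotates the plane $E$, and so does some element $Z$ of its centre. The spinors $\nabla_a\psi$ and $T_E\psi$ lie in the same eigenbundle of $Z$ as $\psi$, whereas Clifford multiplication by $E$ changes the eigenvalue. So $D_E\psi\perp T_E\psi$, and again $\|\D_E\psi\|^2\geq\frac14\|T_E\psi\|^2$.
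\end{proof}

\subsection{The estimate in the summands of type (A)}

An invariant $3$-form on a compact simple Lie algebra is a multiple of the Cartan form. So for type (A) we have $\sigma_{T''}=0$ and $(T'')^2=\|T''\|^2$. The next inequality is the source of the constant $5/6$.

\begin{prop}\label{fourthirds}
If $E$ is of type {\rm(A)}, then $C\leq\frac43\|T'\|^2$.
\end{prop}

\begin{proof}
Decompose the $\omega_a$ along the centre and the simple ideals of the subalgebra in (A). These commute with each other and are orthogonal in $\Lambda^2E^\perp$. So $C$ and $\|T'\|^2=\sum\|\omega_a\|^2$ are both additive, and the centre does not contribute to $C$. We may therefore assume that the $\omega_a$ lie in one simple ideal $\fr l$ and are not all zero.

By Schur's lemma, the equivariant map $e_a\mapsto\omega_a$ is a homothety onto $\fr l$. After rescaling $T'$, the $\omega_a$ are orthonormal for the negative of the Killing form of $\fr l$, and we use this form for weights too. If $f_{abc}$ are the structure constants, then
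\[
u_c:=\frac12\omega_c,\qquad\gamma_c:=\frac12\sum_{a<b}f_{abc}\,e_ae_b
\]
define commuting representations of $\fr l$ on $\Sigma$, and $C=-8\sum_c\gamma_cu_c$.

Every irreducible component of $\gamma$ has highest weight $\rho$, the half sum of the positive roots \cite{Ko97}. The weights of $u$ are $\frac12\sum\pm\beta_j$, where $\pm\beta_j$ are the non-zero weights of $W:=E^\perp\otimes\mathbb C$. So \eqref{cartan} gives
\[
C\ \leq\ 2\sum_\beta|\langle\beta,\rho\rangle|,
\]
where $\beta$ runs over all weights of $W$ with multiplicity.

Consider a non-trivial irreducible component of $W$, with dimension $d$, highest weight $\Lambda$ and Casimir eigenvalue $c_\Lambda=|\Lambda|^2+2\langle\Lambda,\rho\rangle$. It contributes $\frac12dc_\Lambda$ to $\|T'\|^2=-\frac12\sum\mathrm{tr}_W(\omega_a\circ\omega_a)$. By the formula $|\rho|^2=\dim\fr l/24$ of Freudenthal and de Vries, its weights satisfy
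\[
\sum\langle\beta,\rho\rangle^2=\frac{dc_\Lambda|\rho|^2}{\dim\fr l}=\frac{dc_\Lambda}{24},\qquad\text{hence}\qquad2\sum|\langle\beta,\rho\rangle|\leq2d\sqrt{c_\Lambda/24}.
\]
The last expression is at most $\frac43\cdot\frac12dc_\Lambda$ if $c_\Lambda\geq3/8$.

It remains to check this bound. Let $\alpha_0$ be the highest root. Then $\langle\Lambda,\alpha_0\rangle\geq\frac12|\alpha_0|^2$, and $\langle\alpha,\alpha_0\rangle\leq\frac12|\alpha_0|^2$ for all other roots $\alpha$. The definition of the Killing form gives $|\alpha_0|^2\leq\frac12$ and
\[
\langle\Lambda,\alpha_0\rangle=2\sum_{\alpha>0}\langle\Lambda,\alpha\rangle\langle\alpha,\alpha_0\rangle\ \leq\ |\alpha_0|^2\big(2\langle\Lambda,\rho\rangle+\langle\Lambda,\alpha_0\rangle\big).
\]
Thus $2\langle\Lambda,\rho\rangle\geq\frac12(1-|\alpha_0|^2)$. Together with $|\Lambda|^2\geq\frac14|\alpha_0|^2$, this yields $c_\Lambda\geq\frac12-\frac14|\alpha_0|^2\geq\frac38$.
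\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{formulas} and \ref{noloss}, it suffices to choose $x,y$ such that $\sum\ell_E\leq\bt L_\theta(t_{\mathcal A})$, where the sum is over the summands of type (A). For these summands
\[
\sum\|T_E\|^2\leq t_{\mathcal A}^2,\qquad\sum\|T_E\psi\|^2\leq\|T\psi\|^2\leq\mu^2,
\]
the second by Proposition \ref{squares}. By Proposition \ref{fourthirds},
\[
\ell_E\ \leq\ \|(T_E-w)\psi\|^2+\frac43\bt x^2\|T'\|^2+2\bt y^2\|T''\|^2 .
\]

\noindent
\textbf{Case 1:} $\theta\geq3/4$. Take $x=1$ and $y=1/(3-2\theta)$. Then
\[
\ell_E\ \leq\ \bt\Big[\frac43\|T'\|^2+\frac2{3-2\theta}\|T''\|^2\Big]\ \leq\ \frac{2\bt}{3-2\theta}\|T_E\|^2 .
\]

\noindent
\textbf{Case 2:} $\theta<3/4$. Take $y=\frac23x$, so that $T_E-w=(1-x)T_E+\frac x3T''$. Since $4\bt>1$,
\[
\|(T_E-w)\psi\|^2\ \leq\ \frac{4\bt}{4\bt-1}(1-x)^2\|T_E\psi\|^2+\frac{4\bt x^2}9\|T''\|^2 .
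\]
The coefficients of $\|T'\|^2$ and $\|T''\|^2$ in the bound for $\ell_E$ are now both $\frac43\bt x^2$. Hence
\[
\sum\ell_E\ \leq\ 4\bt\Big[\frac{(1-x)^2\mu^2}{3-4\theta}+\frac{x^2t_{\mathcal A}^2}3\Big].
\]
For $x=3\mu^2/(3\mu^2+(3-4\theta)t_{\mathcal A}^2)$, the right hand side equals $\bt L_\theta(t_{\mathcal A})$.
\end{proof}

\begin{cor}\label{vanish}
If $T\neq0$ and $\ker D^{1/3}\neq0$, then
\[
\Scal^g_{\min}\ \leq\ \frac{5\mu^2-3t^2}{6(\mu^2+t^2)}\,\|T\|^2\ <\ \frac56\,\|T\|^2 .
\]
\end{cor}

\begin{proof}
Put $\lambda=0$ in \eqref{intro}, divide by $\theta$ and let $\theta\to0$.
\end{proof}

\begin{cor}\label{quadratic}
Suppose that $T\neq0$ and that $\R^n$ has no adjoint summand. Then $\ker D^{1/3}=0$ whenever $2s+t^2>0$, and
\[
\lambda\ \geq\ \frac{(2s+t^2)^2}{64\,\mu^2}\qquad\text{for }\ 0\leq2s+t^2\leq4\mu^2 .
\]
\end{cor}

\begin{proof}
Here $t_{\mathcal A}=0$. Take $\theta=\min\{1,(2s+t^2)/(4\mu^2)\}$ in Theorem \ref{main}.
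\end{proof}

This applies, for instance, to all Sasakian and Vaisman manifolds and to all geometries with abelian holonomy.

\begin{exa}\label{S3}
If $\sigma_T=0$, then $\mu=t$, and \eqref{intro} reads
\[
\lambda\ \geq\ \frac{\theta s}4-\frac{\theta\,t^2}{8(3-2\theta)} .
\]
For $\frac16\leq s/t^2\leq\frac32$, the best choice is $3-2\theta=3t/\sqrt{6s}$, and it gives $\lambda\geq\frac1{16}(\sqrt{6s}-t)^2$. This is the $4$-dimensional estimate of \cite{AFK}. On a round $S^3$ with $T$ a multiple of the volume form, $\frac1{16}(\sqrt{6s}-t)^2$ is the eigenvalue of a Killing spinor. So for every $\theta$, equality holds in \eqref{intro} on a suitable $S^3$.
\end{exa}

\section{Sasakian and $3$-$(\alpha,\delta)$-Sasakian manifolds}\label{sec5}

\subsection{Sasakian manifolds}

A Sasakian manifold $(M^{2m+1},g,\xi,\eta)$ has the parallel torsion $T=\eta\wedge d\eta$ \cite{FI}, with $H=\mathrm U(m)$, $t^2=4m$ and $\mu=2m$. If it is compact and spin, Corollary \ref{quadratic} gives
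\[
\lambda\ \geq\ \Big(\frac{s+2m}{8m}\Big)^2\qquad\text{for }\ -2m\leq s\leq8m^2-2m .
\]
For $m=2$ this is the bound of \cite{AFK}, where it is proved on a longer interval.

\begin{exa}\label{berger}
Let $m\geq2$. The invariant Sasakian metrics on $S^{2m+1}=\mathrm{SU}(m+1)/\mathrm{SU}(m)$ realize every constant scalar curvature $s>-2m$. The spinor bundle contains a parallel line bundle on which the isotropy group acts trivially and $T$ acts by $\nu=\pm\mu$. An invariant section satisfies $\nabla_X\psi=c\,\eta(X)\,\xi\cdot\psi$ for some real $c$, because $\eta$ spans the invariant $1$-forms (compare \cite{FK}). So $D^{1/3}\psi=-(c+\nu/2)\psi$, and \eqref{SL} gives $\nu(c+\nu/2)=s/4+t^2/8$. Hence $(2s+t^2)^2/(64\mu^2)$ is an eigenvalue of $(D^{1/3})^2$. Thus Corollary \ref{quadratic} is sharp on its whole interval.
\end{exa}

\subsection{$3$-$(\alpha,\delta)$-Sasakian manifolds}

Let $(M^{4q+3},g,\xi_i,\eta_i,\varphi_i)$ be a compact $3$-$(\alpha,\delta)$-Sasakian manifold with $0<\delta\leq2\alpha$. The sphere $S^{4q+3}$ carries such a structure for all these parameters, and $\alpha=\delta=1$ is the $3$-Sasakian case. We use the spin structure induced by the $\mathrm{Sp}(q)$-structure.

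Let $\Phi_i$ be the horizontal part of $g(\cdot,\varphi_i\,\cdot)$, and put $v:=\eta_1\wedge\eta_2\wedge\eta_3$ and $S:=\sum\eta_i\wedge\Phi_i$. By \cite{AD}, the canonical connection has the parallel torsion $T=2\alpha S+2(\delta-4\alpha)v$, and
\begin{equation}\label{data}
s=16q(q+2)\alpha\delta+6\delta^2-12q\alpha^2,\qquad t^2=24q\alpha^2+4(\delta-4\alpha)^2 .
\end{equation}
Moreover $\nabla_X\xi_i=2(\delta-2\alpha)(\eta_k(X)\xi_j-\eta_j(X)\xi_k)$ for cyclic $(i,j,k)$, and the same formula holds for the $\varphi_i$.

\begin{prop}\label{3ad}
We have $\mu=4(q+2)\alpha-2\delta$, and $((q+2)\delta-2\alpha)^2$ is an eigenvalue of $(D^{1/3})^2$.
\end{prop}

\begin{proof}
The elements $\gamma_i:=\frac12\xi_j\xi_k$ and $u_i:=-\frac14\Phi_i$ define commuting representations of $\fr{su}(2)$, with $[\gamma_1,\gamma_2]=\gamma_3$ and $[u_1,u_2]=u_3$. The first has spin $\frac12$. The second has spins $l/2$ for $0\leq l\leq q$, and spin $q/2$ occurs on the $\mathrm{Sp}(q)$-invariant spinors.

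We have $v^2=1$ and $vS=Sv=8\sum\gamma_iu_i$. This operator equals $-2l$ on total spin $(l+1)/2$ and $2l+4$ on total spin $(l-1)/2$. So the eigenvalues of $vT$ are $2\delta-4(l+2)\alpha$ and $2\delta+4l\alpha$, which gives $\mu$.

The connection $\nabla-2(\delta-2\alpha)\sum\eta_i\otimes(\gamma_i+u_i)$ is induced by a metric connection for which all $\xi_i$ and $\varphi_i$ are parallel. So it annihilates the $\mathrm{Sp}(q)$-invariant spinors. For these,
\[
D^{1/3}\psi=\Big[2(\delta-2\alpha)\Big(\frac32v-\frac14S\Big)-\frac12T\Big]\psi=v\Big[2(\delta-\alpha)-\frac\delta2\,vS\Big]\psi .
\]
Now choose $\psi$ with $vS\psi=-2q\psi$ and $v\psi=\pm\psi$.
\end{proof}

Spinors of this kind were studied from another point of view in \cite{AH}.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[]
\item On every compact $3$-Sasakian manifold of dimension $4q+3$, with its canonical connection and spin structure, equality holds in \eqref{intro} for $\theta=q/(2q+1)$.
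\item In Corollary \ref{vanish}, the number $5/6$ cannot be replaced by a smaller constant.
\item For no $\theta\in(0,1)$ does \eqref{intro} remain valid if its last term is multiplied by a constant less than $1$.
\item Let $0<t\leq\mu$ and $s\geq\frac32\mu^2-\frac56t^2$. The infimum of $\lambda$ over all compact spin manifolds with parallel torsion and these invariants equals the maximum over $\theta\in[0,1]$ of the right hand side of \eqref{intro}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $\alpha=\delta=1$ we have $t^2=12(2q+3)$, $\mu=2(2q+3)$ and $s/4+t^2/8=4q^2+8q+6$. For $\theta=q/(2q+1)$ we get $L_\theta(t)=8(2q+1)(2q+3)/(q+1)$. The right hand side of \eqref{intro} is then
\[
\frac q{(2q+1)^2}\Big[(2q+1)(4q^2+8q+6)-q(2q+3)^2-2(q+1)(2q+3)\Big]=q^2 .
\]
This is the eigenvalue found in Proposition \ref{3ad}.

(2) Take $S^{4q+3}$ with $\delta=1$ and $2\alpha=q+2$. By Proposition \ref{3ad}, $D^{1/3}$ has a kernel. By \eqref{data},
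\[
\frac s{t^2}=\frac{5q(q+2)^2+6}{6q(q+2)^2+(4q+6)^2}\ \longrightarrow\ \frac56\qquad(q\to\infty).
\]

(3) For $\theta\geq3/4$ this follows from Example \ref{S3}. For $\theta<3/4$ we show that it holds even if $\mu/t$ is required to be large. Take $S^{4q+3}$ with $2\alpha=1$ and $\delta=\theta$. By \eqref{data} and Proposition \ref{3ad},
\[
\theta\Big[\frac s4+\frac{t^2}8\Big]-\frac{\theta^2}4\mu^2-\lambda\ \geq\ 2\theta\bt^2q+O(1).
\]
On the other hand $t^2=6q+O(1)$ and $\mu=2q+O(1)$, so $\frac14\theta\bt^2L_\theta(t)=2\theta\bt^2q+O(1)$ as well.

(4) For a Riemannian product, the numbers $s$, $t^2$, $\mu^2$ and the eigenvalues of $(D^{1/3})^2$ add. First let $s\leq2\mu^2-t^2/2$. Then there is $\theta\in[\frac34,1]$ with
\[
s=s_1+s_2,\qquad s_1:=\frac{3t^2}{2(3-2\theta)^2},\qquad s_2:=2\theta(\mu^2-t^2).
\]
For large $m$ put $t_1^2:=(mt^2-\mu^2)/(m-1)$ and $\mu_2^2:=\mu^2-t_1^2$. Take $S^3$ with scalar curvature $s_1$ and torsion of length $t_1$. Multiply it by a rescaled sphere $S^{2m+1}$ from Example \ref{berger}, with scalar curvature $s_2$ and torsion of operator norm $\mu_2$; omit this factor if $\mu=t$. The product has the invariants $s,t,\mu$ and the eigenvalue
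\[
\frac{(\sqrt{6s_1}-t_1)^2}{16}+\frac{(2s_2+\mu_2^2/m)^2}{64\mu_2^2}\ \longrightarrow\ \frac{\theta^2t^2}{4(3-2\theta)^2}+\frac{\theta^2}4(\mu^2-t^2)\qquad(m\to\infty).
\]
The limit is the right hand side of \eqref{intro} for this $\theta$.

For larger $s$, use the construction for $\theta=1$ and add a round sphere $S^N$ without torsion, carrying the remaining scalar curvature $s_3$. It contributes $\frac N{4(N-1)}s_3$, which tends to $s_3/4$.
\end{proof}

\begin{NB}
For $s<\frac32\mu^2-\frac56t^2$, the estimate is attained in Example \ref{S3} and in part (1), but we do not claim that it is optimal for every triple $(s,t,\mu)$. Parts (2) and (4) concern bounds that hold in all dimensions simultaneously. In a fixed dimension they may admit improvements, as Theorem \ref{reducible} shows for large $s$.
\end{NB}

\begin{thebibliography}{99}
\bibitem{ABK} I. Agricola, J. Becker-Bender, H. Kim, \emph{Twistorial eigenvalue estimates for generalized Dirac operators with torsion}, Adv. Math. 243 (2013), 296--329.
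\bibitem{AD} I. Agricola, G. Dileo, \emph{Generalizations of $3$-Sasakian manifolds and skew torsion}, Adv. Geom. 20 (2020), 331--374.
\bibitem{AF04a} I. Agricola, Th. Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.
\bibitem{AF04b} I. Agricola, Th. Friedrich, \emph{The Casimir operator of a metric connection with skew-symmetric torsion}, J. Geom. Phys. 50 (2004), 188--204.
\bibitem{AFK} I. Agricola, Th. Friedrich, M. Kassuba, \emph{Eigenvalue estimates for Dirac operators with parallel characteristic torsion}, Differential Geom. Appl. 26 (2008), 613--624; arXiv:math/0612304.
\bibitem{AH} I. Agricola, J. Hofmann, \emph{$\mathcal H$-Killing spinors and spinorial duality for homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds}, arXiv:2309.16610.
\bibitem{AK} I. Agricola, H. Kim, \emph{A note on generalized Dirac eigenvalues for split holonomy and torsion}, arXiv:1311.0887.
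\bibitem{Al} B. Alexandrov, \emph{The first eigenvalue of the Dirac operator on locally reducible Riemannian manifolds}, J. Geom. Phys. 57 (2007), 467--472.
\bibitem{Be} M. Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.
\bibitem{Bi} J.-M. Bismut, \emph{A local index theorem for non-K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem{CMS} R. Cleyton, A. Moroianu, U. Semmelmann, \emph{Metric connections with parallel skew-symmetric torsion}, Adv. Math. 378 (2021), 107519.
\bibitem{CS} R. Cleyton, A. Swann, \emph{Einstein metrics via intrinsic or parallel torsion}, Math. Z. 247 (2004), 513--528.
\bibitem{Fr} Th. Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. 97 (1980), 117--146.
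\bibitem{FI} Th. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--336.
\bibitem{FK} Th. Friedrich, E. C. Kim, \emph{The Einstein-Dirac equation on Riemannian spin manifolds}, J. Geom. Phys. 33 (2000), 128--172.
\bibitem{Go} C. S. Gordon, \emph{Naturally reductive homogeneous Riemannian manifolds}, Canad. J. Math. 37 (1985), 467--487.
\bibitem{HPR} J.-S. Huang, P. Pand\v zi\'c, D. Renard, \emph{Dirac operators and Lie algebra cohomology}, Represent. Theory 10 (2006), 299--313.
\bibitem{Ka} M. Kassuba, \emph{Eigenvalue estimates for Dirac operators in geometries with torsion}, Ann. Global Anal. Geom. 37 (2010), 33--71.
\bibitem{Ko56} B. Kostant, \emph{On differential geometry and homogeneous spaces II}, Proc. Nat. Acad. Sci. USA 42 (1956), 354--357.
\bibitem{Ko97} B. Kostant, \emph{Clifford algebra analogue of the Hopf-Koszul-Samelson theorem, the $\rho$-decomposition $C(\fr g)=\mathrm{End}\,V_\rho\otimes C(P)$, and the $\fr g$-module structure of $\bigwedge\fr g$}, Adv. Math. 125 (1997), 275--350.
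\bibitem{Ko99} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.
\bibitem{Li} A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris 257 (1963), 7--9.
\bibitem{MS} A. Moroianu, P. Schwahn, \emph{Submersion constructions for geometries with parallel skew torsion}, arXiv:2409.14421.
\bibitem{Pa} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. 96 (1972), 1--30.
\bibitem{SW} U. Semmelmann, G. Weingart, \emph{The standard Laplace operator}, Manuscripta Math. 158 (2019), 273--293.
\bibitem{Si} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.
\end{thebibliography}
\end{document}
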